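\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A pointwise Ansatz for a quasilinear singular SPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Furlan and Gubinelli on the
renormalisation of $\partial_t u-a(u)\Delta u=\xi$, where $\xi$ is a space
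white noise on the two dimensional torus. After a pointwise change of unknown,
every product involving the solution is classically defined and a Picard
iteration applies.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the quasilinear equation
\begin{equation}\label{eq:main}
  \partial_t u(t,x)-a(u(t,x))\Delta u(t,x)=\xi(x),\qquad u(0,x)=u_0(x),
  \qquad x\in\T^2,\ t\geq0 .
\end{equation}
Throughout, $\lambda>0$ and $a:\R\to[\lambda,1]$ is a $C^3$ function with
$\|a^{(k)}\|_{L^\infty}\leq1$ for $k\leq3$. When $\xi$ is a space white noise,
$u(t)$ is expected to lie in $\CC^\alpha=B^\alpha_{\infty,\infty}(\T^2)$ only
for $\alpha<1$, which is not enough to multiply $a(u)$ by $\Delta u$. Furlan
and Gubinelli \cite[Theorem~1]{FG} showed that smooth approximations of
\eqref{eq:main} converge once a counterterm is added. We prove their theorem in
the following form. The parabolic space $\LL^\alpha_T$ of \cite{FG} and the
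parabolic H\"older space $\HH^\alpha_T$, whose norm is stronger, are defined at
the end of this introduction.

\begin{theorem}\label{th:main}
Let $2/3<\alpha<1$, let $u_0\in\CC^\alpha$ and let $\xi$ be a space white noise
on $\T^2$ with zero average. Given a real Schwartz function $\psi$ on $\R^2$
with integral one, let $\xi_\eps$ and $u_{0,\eps}$ be the convolutions of $\xi$
and $u_0$ with $\psi_\eps=\eps^{-2}\psi(\cdot/\eps)$, for $0<\eps\leq1$. Set
$\sigma_\eps=\sum_{k\in\Z^2\setminus\{0\}}|\hat\psi(\eps k)|^2|k|^{-2}$ and let
$u_\eps$ be the classical solution of
\begin{equation}\label{eq:approx}
  \partial_t u_\eps-a(u_\eps)\Delta u_\eps
  =\xi_\eps+\sigma_\eps\frac{a'(u_\eps)}{a(u_\eps)^2},\qquad
  u_\eps(0)=u_{0,\eps}.
\end{equation}
There exist a random time $T>0$ and a random function $u\in\HH^\alpha_T$ such
that the following statements hold almost surely.
\begin{enumerate}[\upshape(i)]
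\item For each $0<\kappa<1-\alpha$ there is a finite random constant $C$ with
\[
  \|u_\eps-u\|_{\HH^\alpha_T}\leq C\big(\|u_{0,\eps}-u_0\|_{\CC^\alpha}
  +\eps^\kappa\big),\qquad 0<\eps\leq1 .
\]
In particular $u\in\LL^\alpha_T$ and $u_\eps\to u$ in $\LL^\alpha_T$, provided
$u_{0,\eps}\to u_0$ in $\CC^\alpha$.
\item In all cases $(u_\eps)$ is bounded in $\LL^\alpha_T$ and converges to $u$
in $\LL^\gamma_T$ for every $0<\gamma<\alpha$.
\item The limit $u$ is the unique paracontrolled solution of \eqref{eq:main} on
$[0,T]$, in the sense of Definition~\ref{def:para}.
\end{enumerate}
\end{theorem}

\begin{remark}
The proviso in (i) is necessary, as one sees at $t=0$. It holds exactly when
$u_0$ lies in the closure of the smooth functions in $\CC^\alpha$. It is left
implicit in \cite[Theorem~1]{FG}, and the convergence deduced in Section~5 of
that paper has a loss in the exponent, as in (ii).

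By a classical solution we mean a function of class $C^{1,2}$ up to $t=0$. The
statement presupposes that \eqref{eq:approx} has one. Since the equation is
uniformly parabolic and its source is bounded and regular, this is true for all
times \cite[Chapter~V]{LSU}. We use no estimate from that theory.
\end{remark}

The proof rests on one substitution. Let $A$ be a primitive of $a$, let
$X=(-\Delta)^{-1}\xi$, and write
\begin{equation}\label{eq:ansatz}
  A(u)=X+v .
\end{equation}
With $b=a\circ A^{-1}$, the chain rule turns the renormalised equation into
\begin{equation}\label{eq:v}
  \partial_t v=b(X+v)\Delta v-b'(X+v)\big(Y+2\nabla X\cdot\nabla v
  +|\nabla v|^2\big),
\end{equation}
where $Y$ is the Wick square of $\nabla X$. The noise $\xi$ has cancelled, and
the counterterm has been absorbed in $Y\in\CC^{2\alpha-2}$. We may therefore
look for $v(t)$ in $\CC^{2\alpha}$. For $\alpha>2/3$ all the products in
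\eqref{eq:v} are then well defined, and the equation can be solved like any
quasilinear parabolic equation with H\"older coefficients.

Equation \eqref{eq:main} has been approached in several ways.
\begin{itemize}
\item Furlan and Gubinelli \cite{FG}, following an idea of Otto and Weber
\cite{OW}, solve the linear equation for every constant value of the diffusion
coefficient. They insert $a(u)$ in this family by means of a nonlinear
paraproduct, for which they develop a calculus.
\item Bailleul, Debussche and Hofmanov\'a \cite{BDH} gave the simplest earlier
proof known to us, which also covers a source $g(u)\xi$. They freeze the
coefficient at a smoothed initial condition and use the paracontrolled calculus
of \cite{GIP}. Their fixed point is a pair $(u,u')$, and its construction
involves paralinearisation, a time-smoothed paraproduct and several commutator
estimates.
\item Much rougher noises are treated with regularity structures and their
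variants in \cite{GH,Ger,OSSW,BHK,BGN}. In \cite{Ger,BGN} integration by parts
and the chain rule serve to identify the counterterms.
\end{itemize}
The present argument relates to earlier work as follows.
\begin{itemize}
\item Its closest precedent is the construction of the linear parabolic
Anderson model by Hairer and Labb\'e \cite{HL}, where an exponential transform
trades $\xi$ for the same Wick square $Y$. The map $u\mapsto A(u)$ is
Kirchhoff's transformation, and subtracting $X$ is the device of Da Prato and
Debussche \cite{DPD}. One can also read \eqref{eq:ansatz} as a Doss--Sussmann
transformation \cite{Doss,Sus} along the vector field $1/a$. We have not found
this substitution applied to \eqref{eq:main} in the literature.
\item The substitution by a primitive of $1/a$, rather than of $a$, is pointed
out in \cite{BDH}. It leaves a singular product of $\xi$ with a function of the
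unknown. For the semilinear equation, Chen, Fehrman and Xu \cite{CFX} avoid
commutator estimates by integrating by parts, but keep a paracontrolled Ansatz.
\item As in \cite{BDH}, we use time-weighted norms and freeze the coefficient
at the initial time. However, our fixed point has a single unknown, and the
convergence proof needs no paracontrolled expansion, paralinearisation or
commutator lemma. Its analytic inputs are the product rule in H\"older--Besov
spaces and the smoothing of the constant coefficient heat flow. Paracontrolled
calculus enters only in part (iii), whose statement requires it.
\item The cancellation behind \eqref{eq:v} uses that $u$ and $a$ are scalar. We
make no claim about the further equations discussed in
\cite[Sections~6 and~7]{FG}, such as those with matrix coefficients.
\end{itemize}

Section~\ref{s:linear} contains the linear estimate on which the iteration is
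based. In Section~\ref{s:ansatz} we derive \eqref{eq:v}, and in
Section~\ref{s:fix} we solve it. Section~\ref{s:renorm} constructs $Y$ and
completes the proof of convergence. Section~\ref{s:para} identifies the limit
with the paracontrolled solution. The standard facts that we quote, labelled
(B1)--(B4) and (P1)--(P3), are stated in Appendix~\ref{app}.

\medskip

\paragraph{Notations}
The torus $\T^2=(\R/2\pi\Z)^2$ carries its normalised Lebesgue measure; another
normalisation would only multiply $\sigma_\eps$ by a constant. The norm of
$\CC^s$ is $\|f\|_s=\sup_{j\geq-1}2^{js}\|\Delta_jf\|_{L^\infty}$, where
$\Delta_j$ are the Littlewood--Paley blocks. We set
$\LL^\alpha_T=C([0,T];\CC^\alpha)\cap C^{\alpha/2}([0,T];\CC^0)$. The space
$\HH^\alpha_T$ consists of the functions on $[0,T]\times\T^2$ that are
$\alpha$-H\"older for the distance $|t-s|^{1/2}+|x-y|$, so that
$\|f\|_{\LL^\alpha_T}\lesssim\|f\|_{\HH^\alpha_T}$. Convergence, continuity or
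differentiability of distributions is called \emph{weak} when it holds for each
Fourier coefficient. We always take $T\leq1$, and we fix
\[
  2/3<\beta<\alpha<1,\qquad \delta=\alpha/2-1/3>0 .
\]
Implicit constants may depend on $\lambda$, $\psi$ and the exponents, but never
on $T$ or $\eps$.

\section{Linear estimates}\label{s:linear}

Because $\alpha>2/3$, the product rule (B2) gives
\begin{equation}\label{eq:prod}
  \|gf\|_{2\alpha-2}\lesssim\|g\|_{2/3}\|f\|_{2\alpha-2},\qquad
  \|\nabla f\cdot\nabla g\|_{2\alpha-2}\lesssim\|f\|_\alpha\|g\|_{4/3},
\end{equation}
and the same bounds hold with $\beta$ in place of $\alpha$. They cover all the
products in \eqref{eq:v}.

To allow for initial data in $\CC^\alpha$ we use the weighted norms
\begin{align*}
  \|f\|_{\cF_T}&=\sup_{0<t\leq T}t^{\alpha/2}\|f(t)\|_{2\alpha-2},\\
  \|v\|_{\cE_T}&=\sup_{0\leq t\leq T}\|v(t)\|_\alpha
   +\sup_{0<t\leq T}t^{\alpha/2}\|v(t)\|_{2\alpha}+\|\partial_tv\|_{\cF_T}.
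\end{align*}
The Banach space $\cF_T$ consists of the weakly continuous paths on $(0,T]$
with finite norm. The Banach space $\cE_T$ consists of the paths with finite
norm that are weakly continuous on $[0,T]$ and weakly $C^1$ on $(0,T]$. By (B1)
such paths are continuous on $(0,T]$ in $\CC^{2\beta-2}$ and in $\CC^{2\beta}$
respectively. Hence the products formed below are weakly continuous in time,
and only their norms need to be checked.

\begin{lemma}\label{l:interp}
If $\|v\|_{\cE_T}\leq1$ and $0<t\leq T$, then
\[
  \|v\|_{\HH^\alpha_T}\lesssim1,\qquad
  \|v(t)-v(0)\|_{2/3}\lesssim T^\delta,\qquad
  t^{\alpha/2}\|v(t)\|_{4/3}\lesssim T^\delta .
\]
\end{lemma}

\begin{proof}
Let $s\in[0,T]$ and $h=|t-s|$. We have $\|v(t)-v(s)\|_\alpha\leq2$, and
integration of $\partial_tv$ gives
$\|v(t)-v(s)\|_{2\alpha-2}\lesssim h^{1-\alpha/2}$. Thus
\[
  \|\Delta_j(v(t)-v(s))\|_{L^\infty}\lesssim
  2^{-j\alpha}\min\{1,(4^jh)^{1-\alpha/2}\}.
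\]
Summing over $j$ we get $\|v(t)-v(s)\|_{L^\infty}\lesssim h^{\alpha/2}$, hence
the first bound. Estimating the minimum by $(4^jh)^\delta$ we get the second.
Finally $\alpha<4/3<2\alpha$, so by interpolation
$\|v(t)\|_{4/3}\leq t^{-(4/3-\alpha)/2}=t^{2\delta-\alpha/2}$.
\end{proof}

The next lemma is a Schauder estimate. We prove it by the classical method of
freezing the coefficient.

\begin{lemma}\label{l:schauder}
For every $M>0$ there are $K\geq1$ and $T_0>0$ with the following property. Let
$c:\T^2\to[\lambda,1]$ satisfy $|c(x)-c(y)|\leq M|x-y|^\alpha$, and let
$T\leq T_0$, $v_0\in\CC^\alpha$ and $f\in\cF_T$. Then the problem
$\partial_tv-c\Delta v=f$, $v(0)=v_0$ has a unique solution in $\cE_T$, and
\begin{equation}\label{eq:schauder}
  \|v\|_{\cE_T}\leq K\big(\|v_0\|_\alpha+\|f\|_{\cF_T}\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $m=\|v_0\|_\alpha+\|f\|_{\cF_T}$. Suppose first that $c$ is constant.
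Each Fourier coefficient then solves an ODE, so the only candidate is given by
Duhamel's formula. By (B4), with $\mu=\nu\lambda4^j$,
\[
  \|\Delta_jv(t)\|_{L^\infty}\lesssim
  m\Big(2^{-j\alpha}e^{-\mu t}
  +2^{j(2-2\alpha)}\int_0^te^{-\mu(t-s)}s^{-\alpha/2}\dd s\Big).
\]
Splitting the integral at $t/2$ bounds it by a multiple of
$\mu^{\alpha/2-1}(1+\mu t)^{-\alpha/2}$. Therefore
$\|\Delta_jv(t)\|_{L^\infty}\lesssim m\,2^{-j\alpha}(1+4^jt)^{-\alpha/2}$. This
controls the first two terms of $\|v\|_{\cE_T}$, and the equation controls the
third. The bound is uniform in $c\in[\lambda,1]$ and $T\leq1$.

Now let $c$ be general and let $v\in\cE_T$ be a solution. For $r\in(0,1)$ take
a finite smooth partition of unity $(\chi_n)$, with $\chi_n$ supported in the
open ball $B(x_n,r)$. Let $c_n$ be the function $c-c(x_n)$ truncated at the
levels $\pm Mr^\alpha$. It equals $c-c(x_n)$ on $B(x_n,r)$, and
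$|c_n(x)-c_n(y)|\leq M\min\{|x-y|^\alpha,2r^\alpha\}$, so that
$\|c_n\|_{2/3}\lesssim Mr^{2\delta}$. The function $v_n=\chi_nv$ satisfies
\[
  \partial_tv_n-c(x_n)\Delta v_n
  =c_n\Delta v_n+\chi_nf-c\,(2\nabla\chi_n\cdot\nabla v+v\Delta\chi_n).
\]
The last term is bounded in $L^\infty$ by $C_r\|v(t)\|_{4/3}$. The constant
coefficient case, \eqref{eq:prod} and Lemma~\ref{l:interp} give
\[
  \|v_n\|_{\cE_T}\leq CMr^{2\delta}\|v_n\|_{\cE_T}
  +C_r\big(m+T^\delta\|v\|_{\cE_T}\big),
\]
where $C$ does not depend on $r$. Fix $r$ with $CMr^{2\delta}\leq1/2$, absorb
the first term and sum over $n$. We obtain
$\|v\|_{\cE_T}\leq C_M(m+T^\delta\|v\|_{\cE_T})$, which yields
\eqref{eq:schauder}, and with it uniqueness, once $C_MT_0^\delta\leq1/2$.

The same estimate holds for the coefficients $c^\theta=1-\theta+\theta c$,
$\theta\in[0,1]$. The bounded operators
$v\mapsto(v(0),\partial_tv-c^\theta\Delta v)$ from $\cE_T$ to
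$\CC^\alpha\times\cF_T$ are thus uniformly bounded below. They are affine in
$\theta$, and the one with $\theta=0$ is onto. By the method of continuity
\cite[Theorem~5.2]{GT}, so is the one with $\theta=1$.
\end{proof}

\section{Pointwise Ansatz}\label{s:ansatz}

Let $A(z)=\int_0^za(y)\dd y$ and $b=a\circ A^{-1}$. Then $A$ is a $C^4$
diffeomorphism of $\R$, and the derivatives of $A$ and $A^{-1}$ of orders one
to four are bounded. The function $b:\R\to[\lambda,1]$ has three bounded
derivatives, and $b'\circ A=a'/a$.

Take $X\in C^\infty(\T^2)$, $\xi=-\Delta X$, $\sigma\in\R$ and
$u\in C^2(\T^2)$. For $w=A(u)$ we have $\nabla w=a(u)\nabla u$ and
\[
  a(u)\Delta u=\Delta w-a'(u)|\nabla u|^2
  =\Delta w-\frac{a'(u)}{a(u)^2}|\nabla w|^2 .
\]
The coefficient of $|\nabla w|^2$ is the function that appears in the
counterterm of \eqref{eq:approx}. Consequently
\[
  a(u)\Big[a(u)\Delta u+\xi+\sigma\frac{a'(u)}{a(u)^2}\Big]
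  =b(w)\Delta(w-X)-b'(w)\big(|\nabla w|^2-\sigma\big).
\]
We put $v=w-X$ and $Y=|\nabla X|^2-\sigma$, and we denote the right hand side
of \eqref{eq:v} by
\[
  N(v,X,Y)=b(X+v)\Delta v-b'(X+v)\big(Y+\nabla(2X+v)\cdot\nabla v\big).
\]
The previous identity becomes
\begin{equation}\label{eq:key}
  a(u)\Delta u+\xi+\sigma\frac{a'(u)}{a(u)^2}=\frac1{a(u)}\,N(v,X,Y).
\end{equation}
If $u$ also depends on time, then $\partial_tv=a(u)\partial_tu$. We have proved
the following.

\begin{lemma}\label{l:transform}
Let $X_\eps=(-\Delta)^{-1}\xi_\eps$ and
$Y_\eps=|\nabla X_\eps|^2-\sigma_\eps$. If $u_\eps$ is a classical solution of
\eqref{eq:approx}, then $v_\eps=A(u_\eps)-X_\eps$ is of class $C^{1,2}$, hence
belongs to $\cE_T$, and $\partial_tv_\eps=N(v_\eps,X_\eps,Y_\eps)$.
\end{lemma}

\section{Local wellposedness}\label{s:fix}

In this section $X$ and $Y$ are deterministic and need not be related to each
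other. The data $D=(v_0,X,Y)$ range over
$\cX^\alpha=\CC^\alpha\times\CC^\alpha\times\CC^{2\alpha-2}$, normed by the sum
of the three norms.

\begin{theorem}\label{th:lwp}
For every $M>0$ there are $T_1,R,L>0$ such that, for $T\leq T_1$ and
$\|D\|_{\cX^\alpha}\leq M$, the problem
\begin{equation}\label{eq:cauchy}
  \partial_tv=N(v,X,Y),\qquad v(0)=v_0,
\end{equation}
has a unique solution $v\in\cE_T$. It satisfies $\|v\|_{\cE_T}\leq R$, and the
solutions for two such data satisfy
$\|v-\tilde v\|_{\cE_T}\leq L\|D-\tilde D\|_{\cX^\alpha}$.
\end{theorem}

The proof compares $N$ with the linear operator obtained by freezing the
diffusion coefficient at time zero.

\begin{lemma}\label{l:nonlin}
Suppose that $v,\tilde v\in\cE_T$, $X,\tilde X\in\CC^\alpha$ and
$Y,\tilde Y\in\CC^{2\alpha-2}$ all have norm at most $R$. Write
$N=N(v,X,Y)$, $\tilde N=N(\tilde v,\tilde X,\tilde Y)$, $c=b(X+v(0))$ and
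$d=\|(v(0),X,Y)-(\tilde v(0),\tilde X,\tilde Y)\|_{\cX^\alpha}$. Then
\begin{align*}
  \|N-c\Delta v\|_{\cF_T}&\leq C_RT^\delta,\\
  \|N-\tilde N-c\Delta(v-\tilde v)\|_{\cF_T}
  &\leq C_R\big(d+T^\delta\|v-\tilde v\|_{\cE_T}\big).
\end{align*}
\end{lemma}

\begin{proof}
Implicit constants depend on $R$ here. Set $w=X+v$ and
$Q=Y+\nabla(2X+v)\cdot\nabla v$, define $\tilde w$ and $\tilde Q$ likewise, and
let $\ell=d+T^\delta\|v-\tilde v\|_{\cE_T}$. The two expressions to be
estimated are $(b(w)-c)\Delta v-b'(w)Q$ and
\[
  (b(w)-c)\Delta(v-\tilde v)+(b(w)-b(\tilde w))\Delta\tilde v
  -b'(w)(Q-\tilde Q)-(b'(w)-b'(\tilde w))\tilde Q .
\]
Lemma~\ref{l:interp}, applied to $v$ and to $v-\tilde v$, gives
$\|w(t)-w(0)\|_{2/3}\lesssim T^\delta$ and
$\|w(t)-\tilde w(t)\|_{2/3}\lesssim\ell$. By (B3) we get, uniformly in time,
\begin{gather*}
  \|b(w)-c\|_{2/3}\lesssim T^\delta,\qquad \|b'(w)\|_{2/3}\lesssim1,\\
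  \|b(w)-b(\tilde w)\|_{2/3}+\|b'(w)-b'(\tilde w)\|_{2/3}\lesssim\ell .
\end{gather*}
Next,
\[
  Q-\tilde Q=Y-\tilde Y+\nabla(2X-2\tilde X+v-\tilde v)\cdot\nabla v
  +\nabla(2\tilde X+\tilde v)\cdot\nabla(v-\tilde v).
\]
The second bound in \eqref{eq:prod}, the last bound in Lemma~\ref{l:interp} and
$T^{\alpha/2}\leq T^\delta$ give
\[
  \|Q\|_{\cF_T}+\|\tilde Q\|_{\cF_T}\lesssim T^\delta,\qquad
  \|Q-\tilde Q\|_{\cF_T}\lesssim\ell .
\]
Since $\Delta$ is bounded from $\cE_T$ to $\cF_T$, the first bound in
\eqref{eq:prod} now applies to each term and proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lwp}]
The H\"older constant of $c=b(X+v_0)$ is at most a multiple of $M$. Let $K$ and
$T_0$ be the corresponding constants of Lemma~\ref{l:schauder}. Set $R=K(M+1)$
and choose $T_1\leq T_0$ with $KC_RT_1^\delta\leq1/2$. The set
\[
  B=\{v\in\cE_T:\ v(0)=v_0,\ \|v\|_{\cE_T}\leq R\}
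\]
is closed, and it is nonempty by Lemma~\ref{l:schauder} with $f=0$. For
$v\in B$ define $\Gamma v\in\cE_T$ by
\[
  (\partial_t-c\Delta)\Gamma v=N(v,X,Y)-c\Delta v,\qquad(\Gamma v)(0)=v_0 .
\]
Lemmas~\ref{l:schauder} and~\ref{l:nonlin} give
$\|\Gamma v\|_{\cE_T}\leq KM+1/2\leq R$ and
$\|\Gamma v-\Gamma\tilde v\|_{\cE_T}\leq\frac12\|v-\tilde v\|_{\cE_T}$ on $B$.
So $\Gamma$ has a fixed point, which solves \eqref{eq:cauchy}.

If $v$ and $\tilde v$ are solutions of norm at most $R$ with data $D$ and
$\tilde D$, then
$(\partial_t-c\Delta)(v-\tilde v)=N-\tilde N-c\Delta(v-\tilde v)$. The same two
lemmas give
\[
  \|v-\tilde v\|_{\cE_T}\leq K(1+C_R)\|D-\tilde D\|_{\cX^\alpha}
  +\tfrac12\|v-\tilde v\|_{\cE_T},
\]
which is the Lipschitz bound.

Finally, take any two solutions in $\cE_T$ with the same data. Apply the last
inequality with a value of $M$ that also exceeds their norms. It shows that
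they agree on an interval $[0,\tau]$, where $\tau$ depends only on these norms
and on those of $X$ and $Y$. The shift $v\mapsto v(\tau+\cdot)$ does not
increase the norm, so finitely many repetitions cover $[0,T]$.
\end{proof}

\section{Renormalisation}\label{s:renorm}

The only probabilistic input is the convergence of the pair $(X_\eps,Y_\eps)$
of Lemma~\ref{l:transform}. This is well known, see for instance \cite{HL}. We
include a proof, since we need almost sure convergence along the continuous
parameter $\eps$.

\begin{theorem}\label{th:noise}
Let $X=(-\Delta)^{-1}\xi$. There is a random distribution $Y$ such that, almost
surely, $(X,Y)\in\CC^\alpha\times\CC^{2\alpha-2}$ and for all
$0<\kappa<1-\alpha$
\[
  \sup_{0<\eps\leq1}\eps^{-\kappa}
  \big(\|X_\eps-X\|_\alpha+\|Y_\eps-Y\|_{2\alpha-2}\big)<\infty .
\]
\end{theorem}

\begin{proof}
Below $k$ and $l$ range over $\Z^2\setminus\{0\}$. Write
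$\xi=\sum_kg_ke^{ik\cdot x}$, where the $g_k$ are centred and jointly Gaussian,
$g_{-k}=\bar g_k$ and $\E[g_kg_l]=\mathbf 1_{k+l=0}$. Then
$\sigma_\eps=\E|\nabla X_\eps(x)|^2$ and
\[
  Y_\eps(x)=-\sum_{k,l}\frac{k\cdot l}{|k|^2|l|^2}\,
  \hat\psi(\eps k)\hat\psi(\eps l)\,\big(g_kg_l-\E[g_kg_l]\big)\,
  e^{i(k+l)\cdot x}.
\]
Fix $0<\kappa<1-\alpha$, take $\eps,\eps'\in(0,1]$ and let $h=|\eps-\eps'|$.
Since $\hat\psi$ is bounded and Lipschitz, replacing $\eps$ by $\eps'$ changes
$\hat\psi(\eps k)$ by $O(h^\kappa|k|^\kappa)$, and
$\hat\psi(\eps k)\hat\psi(\eps l)$ by $O(h^\kappa|k|^\kappa|l|^\kappa)$. Let
$n\simeq2^j$ bound the frequencies present in $\Delta_j$. Wick's formula gives
\begin{align*}
  \E|\Delta_j(X_\eps-X_{\eps'})(x)|^2
  &\lesssim h^{2\kappa}\sum_{|k|\simeq2^j}|k|^{2\kappa-4}
  \lesssim h^{2\kappa}2^{j(2\kappa-2)},\\
  \E|\Delta_j(Y_\eps-Y_{\eps'})(x)|^2
  &\lesssim h^{2\kappa}\sum_{|k+l|\leq n}|k|^{2\kappa-2}|l|^{2\kappa-2}
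  \lesssim h^{2\kappa}2^{4\kappa j}.
\end{align*}
In the last sum, the terms with $|k|\leq2n$ have $|l|\leq3n$ and contribute
$O(n^{4\kappa})$. The others have $|l|\geq|k|/2$ and contribute at most a
multiple of $n^2\sum_{|k|>2n}|k|^{4\kappa-4}\lesssim n^{4\kappa}$, because
$\kappa<1/2$.

For Gaussian polynomials of degree at most two, the $L^p$ norm is bounded by a
constant $C_p$ times the $L^2$ norm \cite[Theorem~5.10]{Jan}. By (B4),
$\|f\|_s^p\lesssim\sum_j2^{j(sp+2)}\|\Delta_jf\|_{L^p}^p$. Since
$\alpha+\kappa<1$, for all large $p$ we obtain
\[
  \E\|X_\eps-X_{\eps'}\|_\alpha^p+\E\|Y_\eps-Y_{\eps'}\|_{2\alpha-2}^p
  \lesssim h^{\kappa p}\sum_j2^{2j}2^{jp(\alpha+\kappa-1)}
  \lesssim h^{\kappa p}.
\]
The map $\eps\mapsto(X_\eps,Y_\eps)\in\CC^\alpha\times\CC^{2\alpha-2}$ is
continuous on $(0,1]$. By Kolmogorov's criterion it is almost surely uniformly
H\"older there, with any exponent below $\kappa$, and so it extends to
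$\eps=0$. We conclude by letting $\kappa$ increase to $1-\alpha$ along a
sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, parts \textup{(i)} and
\textup{(ii)}]
Fix a realisation for which Theorem~\ref{th:noise} holds, and set
\[
  D_\eps=(A(u_{0,\eps})-X_\eps,X_\eps,Y_\eps),\qquad D=(A(u_0)-X,X,Y).
\]
The family $(u_{0,\eps})$ is bounded in $\CC^\alpha$ and tends to $u_0$ in
$\CC^\beta$. By (B3), $(D_\eps)$ is bounded in $\cX^\alpha$, tends to $D$ in
$\cX^\beta$, and satisfies
\[
  \|D_\eps-D\|_{\cX^\alpha}\leq C\big(\|u_{0,\eps}-u_0\|_\alpha
  +\eps^\kappa\big).
\]
Let $M$ be the least positive integer that bounds all these data in
$\cX^\alpha$ and in $\cX^\beta$. Let $T$ be the smaller of the two times that
Theorem~\ref{th:lwp} associates with $M$ for the exponents $\alpha$ and
$\beta$. Let $v\in\cE_T$ be the solution with data $D$, and define
\[
  u=A^{-1}(X+v).
\]
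By Lemma~\ref{l:transform} and uniqueness, $u_\eps=A^{-1}(X_\eps+v_\eps)$,
where $v_\eps$ is the solution with data $D_\eps$. Theorem~\ref{th:lwp} gives
$\|v_\eps\|_{\cE_T}\leq R$ and
$\|v_\eps-v\|_{\cE_T}\leq L\|D_\eps-D\|_{\cX^\alpha}$. By Lemma~\ref{l:interp}
and (B3), $(u_\eps)$ is bounded in $\HH^\alpha_T$ and the estimate in (i)
holds. The rest of (i) follows because $u_\eps\in\LL^\alpha_T$ and this space
is complete.

For (ii) we apply Theorem~\ref{th:lwp} with the exponent $\beta$. It shows that
$v_\eps$ converges, in the corresponding norm, to a solution $\bar v$ with data
$D$. The bound $\|v_\eps\|_{\cE_T}\leq R$ for the exponent $\alpha$ passes to
the limit by (B1), so $\bar v=v$ by uniqueness. Hence $u_\eps\to u$ uniformly.
Being bounded in $\HH^\alpha_T$, the family converges in $\HH^\gamma_T$, and so
in $\LL^\gamma_T$, for all $\gamma<\alpha$.
\end{proof}

\section{The paracontrolled equation}\label{s:para}

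It remains to prove part (iii). We first write down the paracontrolled product,
following the construction of \cite{GIP}; the symbols $\prec$, $\circ$,
$\mathsf C$ and $\mathsf R_a$ are recalled in Appendix~\ref{app}. Leibniz' rule
gives
\[
  \Xi_\eps:=X_\eps\circ\xi_\eps-\sigma_\eps
  =Y_\eps-2\nabla X_\eps\prec\nabla X_\eps-\tfrac12\Delta(X_\eps\circ X_\eps).
\]
By Theorem~\ref{th:noise} and (P1), $\Xi_\eps$ has a limit $\Xi$ in
$\CC^{2\alpha-2}$. The pair $(\xi,\Xi)$ is the usual enhanced noise.

For $u\in\CC^\alpha$ set
\[
  u'=1/a(u),\qquad u^\sharp=u-u'\prec X,
\]
and call $u$ \emph{paracontrolled} if $u^\sharp\in\CC^{2\alpha}$. In that case
$\Delta u=\rho-u'\prec\xi$, where
$\rho=\Delta u^\sharp+(\Delta u')\prec X+2\nabla u'\prec\nabla X$ belongs to
$\CC^{2\alpha-2}$. The resonant products $u\circ\xi$, $a(u)\circ\xi$ and
$a(u)\circ\Delta u$ are defined, in this order, as
\begin{align*}
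  Z_1&=u'\,\Xi+\mathsf C(u',X,\xi)+u^\sharp\circ\xi,\\
  Z_2&=a'(u)Z_1+\mathsf C(a'(u),u,\xi)+\mathsf R_a(u)\circ\xi,\\
  Z_3&=a(u)\circ\rho-u'Z_2-\mathsf C(u',\xi,a(u)),
\end{align*}
and the renormalised product is
\[
  a(u)\diamond\Delta u=a(u)\prec\Delta u+(\Delta u)\prec a(u)+Z_3 .
\]
We need only two of its properties. First, by (P1)--(P3) it is a distribution
that depends continuously on
$(u,u^\sharp,X,\Xi)\in\CC^\beta\times\CC^{2\beta}\times\CC^\beta\times
\CC^{2\beta-2}$. Second, if $X$ is smooth, $\Xi=X\circ\xi-\sigma$ and
$u\in C^2$, then $Z_1=u\circ\xi-\sigma u'$ and
$Z_2=a(u)\circ\xi-\sigma a'(u)u'$, whence
\begin{equation}\label{eq:consistent}
  a(u)\diamond\Delta u=a(u)\Delta u+\sigma\frac{a'(u)}{a(u)^2}.
\end{equation}

\begin{definition}\label{def:para}
A \emph{paracontrolled solution} of \eqref{eq:main} on $[0,T]$ is a function
$u\in C([0,T]\times\T^2)$ with $u(0)=u_0$ such that
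\begin{equation}\label{eq:class}
  \sup_{0<t\leq T}\big(\|u(t)\|_\alpha
  +t^{\alpha/2}\|u^\sharp(t)\|_{2\alpha}\big)<\infty
\end{equation}
and $\partial_tu-a(u)\diamond\Delta u=\xi$ in the sense of distributions on
$(0,T)\times\T^2$.
\end{definition}

\begin{remark}
The Ansatz of \cite{FG} is built on $\vartheta(\eta)=X/\eta$, and the second
component of the enhanced noise used there is $-\Xi/\eta^2$. The nonlinear
paraproduct of $a(u)$ with $\vartheta$ is then $u'\prec X$, except that the
coefficient of $\Delta_iX$ is averaged over a time of order $4^{-i}$. For
$u\in\HH^\alpha_T$ this averaging changes the $i$-th term by
$O(2^{-2\alpha i})$. It therefore changes $u^\sharp$ by a bounded amount in
$\CC^{2\alpha}$, and does not affect \eqref{eq:class}.
\end{remark}

The next lemma says that the paracontrolled Ansatz is equivalent to
\eqref{eq:ansatz}, and that \eqref{eq:key} survives in the limit.

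\begin{lemma}\label{l:equiv}
Let $u\in\CC^\alpha$ and $v=A(u)-X$. Then
\[
  \|v\|_{2\alpha}\leq C+\|u^\sharp\|_{2\alpha},\qquad
  \lambda\|u^\sharp\|_{2\alpha}\leq C+\|v\|_{2\alpha},
\]
where $C$ depends only on a bound for $\|u\|_\alpha+\|X\|_\alpha$. If $u$ is
paracontrolled, then
\begin{equation}\label{eq:key2}
  a(u)\diamond\Delta u+\xi=\frac1{a(u)}\,N(v,X,Y).
\end{equation}
\end{lemma}

\begin{proof}
For $j\geq0$, $\Delta_j$ is the convolution on $\R^2$ with
$4^j\varphi(2^j\cdot)$, where $\varphi$ is a Schwartz function with integral
zero. Integrating the Taylor expansion
\[
  A(u(y))=A(u(x))+a(u(x))(u(y)-u(x))+O(|x-y|^{2\alpha})
\]
against this kernel gives $\Delta_jA(u)=a(u)\Delta_ju+O(2^{-2\alpha j})$. In
the sums $u'\prec X=\sum_i(S_iu')\Delta_iX$ and $X=\sum_i\Delta_iX$, only
indices $i$ within a fixed distance of $j$ contribute to the $j$-th block.
Moreover $|S_iu'(y)-u'(x)|\lesssim2^{-i\alpha}+|x-y|^\alpha$. Hence
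$\Delta_j(u'\prec X)=u'\Delta_jX+O(2^{-2\alpha j})$. As $a(u)u'=1$, these two
expansions give
\[
  \Delta_jv=a(u)\Delta_ju^\sharp+O(2^{-2\alpha j})
\]
uniformly on $\T^2$. This is trivially true for $j=-1$ as well, and both
inequalities follow.

Now let $u$ be paracontrolled, so that $v\in\CC^{2\alpha}$. The functions
$v^\eps=\psi_\eps*v$ are bounded in $\CC^{2\alpha}$ and tend to $v$ in
$\CC^{2\beta}$. The functions $u^\eps=A^{-1}(X_\eps+v^\eps)\in C^2$ are bounded
in $\CC^\alpha$ and tend to $u$ in $\CC^\beta$. By the first part, applied with
$X_\eps$, the remainders $u^\eps-a(u^\eps)^{-1}\prec X_\eps$ are bounded in
$\CC^{2\alpha}$. They tend to $u^\sharp$ in $\CC^\beta$, hence in
$\CC^{2\beta}$. By \eqref{eq:key} and \eqref{eq:consistent}, identity
\eqref{eq:key2} holds for $(u^\eps,v^\eps,X_\eps,Y_\eps,\Xi_\eps)$. We let
$\eps\to0$, using the continuity of the renormalised product on the left, and
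(B3) and \eqref{eq:prod} with the exponent $\beta$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, part \textup{(iii)}]
Let $u\in C([0,T]\times\T^2)$ with $u(0)=u_0$, and let $v=A(u)-X$. By
Lemma~\ref{l:equiv}, \eqref{eq:class} holds if and only if the first two terms
of $\|v\|_{\cE_T}$ are finite. Assume this. By \eqref{eq:prod} and (B1),
$N=N(v,X,Y)$ and $N/a(u)$ belong to $\cF_T$, and so are continuous on $(0,T]$
with values in $\CC^{2\beta-2}$. By \eqref{eq:key2} the paracontrolled equation
reads $\partial_tu=N/a(u)$.

We claim that this is equivalent to $\partial_tv=N$. Let $F$ be $A$ or
$A^{-1}$, and let $f\in C((0,T];\CC^{2/3})\cap C^1((0,T];\CC^{2\beta-2})$. With
$f_h=f(t+h)-f(t)$ we have
\[
  \frac{F(f(t+h))-F(f(t))}h
  =\Big(\int_0^1F'(f(t)+\theta f_h)\dd\theta\Big)\frac{f_h}h .
\]
As $h\to0$ the first factor converges in $\CC^{2/3}$ and the second in
$\CC^{2\beta-2}$. So $\partial_tF(f)=F'(f)\partial_tf$ by \eqref{eq:prod}.
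Taking $(F,f)=(A,u)$ gives one implication, and $(F,f)=(A^{-1},X+v)$ gives the
other.

Thus $u$ is a paracontrolled solution if and only if $v$ belongs to $\cE_T$ and
solves \eqref{eq:cauchy} with data $(A(u_0)-X,X,Y)$. By Theorem~\ref{th:lwp}
there is exactly one such $v$, and the corresponding $u$ is the limit
constructed in Section~\ref{s:renorm}.
\end{proof}

\appendix

\section{Besov spaces and paraproducts}\label{app}

Sections~\ref{s:linear}--\ref{s:renorm} use the following facts about
H\"older--Besov spaces. A general reference is \cite[Chapter~2]{BCD}.

\begin{enumerate}[(B1)]
\item For $s\in(0,2)\setminus\{1\}$, $\CC^s$ is the usual H\"older space. One
has $L^\infty\subset\CC^0$ and $\|\nabla f\|_{s-1}\lesssim\|f\|_s$, and
$s\mapsto\log\|f\|_s$ is convex. If a sequence is bounded in $\CC^s$ and
converges weakly, then its limit obeys the same bound and the convergence holds
in $\CC^{s'}$ for all $s'<s$. Indeed each block contains only finitely many
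frequencies.

\item If $r>0$ and $-r<s\leq r$, then $\|fg\|_s\lesssim\|f\|_r\|g\|_s$
\cite[Theorems~2.82 and~2.85]{BCD}. This product is the weak limit of the
products of mollifications. It is therefore local, satisfies Leibniz' rule with
smooth factors, and $f_1(f_2g)=(f_1f_2)g$ for $f_1,f_2\in\CC^r$.

\item Let $F\in C^2(\R)$ have bounded first and second derivatives, and let
$\|\cdot\|$ be the norm of $\CC^s$ or of $\HH^s_T$, with $0<s<1$. Then
\[
  \|F(f)-F(g)\|\leq C_F(1+\|f\|+\|g\|)\|f-g\|.
\]
This follows from $F(f)-F(g)=(f-g)\int_0^1F'(g+\theta(f-g))\dd\theta$.

\item There is $\nu>0$ such that, for $j\geq-1$, $0\leq t\leq1$ and $p\geq1$,
\[
  \|e^{t\Delta}\Delta_jf\|_{L^\infty}\lesssim
  e^{-\nu4^jt}\|\Delta_jf\|_{L^\infty},\qquad
  \|\Delta_jf\|_{L^\infty}\lesssim2^{2j/p}\|\Delta_jf\|_{L^p};
\]
see \cite[Lemmas~2.4 and~2.1]{BCD}.
\end{enumerate}

The remaining facts are needed only in Section~\ref{s:para}. With
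$S_i=\sum_{j<i-1}\Delta_j$, Bony's paraproduct and resonant product \cite{Bony}
are
\[
  f\prec g=\sum_i(S_if)\Delta_ig,\qquad
  f\circ g=\sum_{|i-j|\leq1}\Delta_if\,\Delta_jg,
\]
so that $fg=f\prec g+g\prec f+f\circ g$. For gradients a sum over the
components is understood. The following statements are in
\cite[Section~2]{GIP}.

\begin{enumerate}[(P1)]
\item One has $\|f\prec g\|_s\lesssim\|f\|_{L^\infty}\|g\|_s$. Moreover
$\|f\prec g\|_{r+s}\lesssim\|f\|_r\|g\|_s$ if $r<0$, and
$\|f\circ g\|_{r+s}\lesssim\|f\|_r\|g\|_s$ if $r+s>0$.

\item For $0<s<1$ the map $\mathsf R_a(f)=a(f)-a'(f)\prec f$ is locally
Lipschitz from $\CC^s$ to $\CC^{2s}$.

\item If $0<q<1$ and $r+s<0<q+r+s$, then
$\mathsf C(f,g,h)=(f\prec g)\circ h-f(g\circ h)$ extends from smooth functions
to a bounded trilinear map $\CC^q\times\CC^r\times\CC^s\to\CC^{q+r+s}$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis
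and nonlinear partial differential equations}, Springer, 2011.

\bibitem{BDH} I.~Bailleul, A.~Debussche and M.~Hofmanov\'a, Quasilinear
generalized parabolic Anderson model equation, \emph{Stoch. Partial Differ.
Equ. Anal. Comput.} 7 (2019), 40--63. arXiv:1610.06726.

\bibitem{BHK} I.~Bailleul, M.~Hoshino and S.~Kusuoka, Regularity structures for
quasilinear singular SPDEs, arXiv:2209.05025.

\bibitem{Bony} J.-M.~Bony, Calcul symbolique et propagation des singularit\'es
pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann.
Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.

\bibitem{BGN} Y.~Bruned, M.~Gerencs\'er and U.~Nadeem, Quasi-generalised KPZ
equation, arXiv:2401.13620.

\bibitem{CFX} Y.~Chen, B.~Fehrman and W.~Xu, Periodic homogenisation for two
dimensional generalised parabolic Anderson model, arXiv:2401.05718.

\bibitem{DPD} G.~Da Prato and A.~Debussche, Strong solutions to the stochastic
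quantization equations, \emph{Ann. Probab.} 31 (2003), 1900--1916.

\bibitem{Doss} H.~Doss, Liens entre \'equations diff\'erentielles stochastiques
et ordinaires, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{FG} M.~Furlan and M.~Gubinelli, Paracontrolled quasilinear SPDEs,
\emph{Ann. Probab.} 47 (2019), 1096--1135. arXiv:1610.07886.

\bibitem{Ger} M.~Gerencs\'er, Nondivergence form quasilinear heat equations
driven by space-time white noise, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 37 (2020), 663--682.

\bibitem{GH} M.~Gerencs\'er and M.~Hairer, A solution theory for quasilinear
singular SPDEs, \emph{Comm. Pure Appl. Math.} 72 (2019), 1983--2005.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GIP} M.~Gubinelli, P.~Imkeller and N.~Perkowski, Paracontrolled
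distributions and singular PDEs, \emph{Forum Math. Pi} 3 (2015), e6.

\bibitem{HL} M.~Hairer and C.~Labb\'e, A simple construction of the continuum
parabolic Anderson model on $\mathbf R^2$, \emph{Electron. Commun. Probab.} 20
(2015), no.~43.

\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge University
Press, 1997.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and quasilinear equations of parabolic type}, American
Mathematical Society, 1968.

\bibitem{OSSW} F.~Otto, J.~Sauer, S.~A.~Smith and H.~Weber, A priori bounds for
quasi-linear SPDEs in the full subcritical regime, \emph{J. Eur. Math. Soc.} 27
(2025).

\bibitem{OW} F.~Otto and H.~Weber, Quasilinear SPDEs via rough paths,
\emph{Arch. Ration. Mech. Anal.} 232 (2019), 873--950.

\bibitem{Sus} H.~J.~Sussmann, On the gap between deterministic and stochastic
ordinary differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.

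\end{thebibliography}

\end{document}
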